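\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Mean Demand as a Regression:\\
A Short Proof of the Fluctuation-Response Formula for Slutsky Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When consumers draw their baskets from a Boltzmann-Gibbs measure under strict budget constraints, their Slutsky matrices obey a \textit{fluctuation-response} formula due to Garnier-Brun, Bouchaud and Benzaquen. We give a simpler proof of this formula, for any number of agents, any interactions and any finite intensity of choice. We first note that mean demand is the regression of consumption on expenditure, under a measure that does not depend on prices. We then differentiate the orthogonality condition of this regression, a device borrowed from semiparametric econometrics. The two resulting terms are the two sides of the formula. No Dirac distribution or ratio of integrals is differentiated, and no moments have to be regrouped into covariances.
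\end{abstract}

\maketitle

\section*{Introduction}

How much of demand theory depends on consumers being perfect optimizers? The question goes back at least to Becker~\cite{becker}, who showed that budget constraints alone impose some order on the average behaviour of people choosing at random. A natural place to ask it is the Slutsky matrix~\cite{slutsky}, which collects the compensated responses of demand to prices. Utility maximization makes this matrix symmetric, whereas collective decisions within a household~\cite{browning} or limited attention~\cite{gabaix} generally do not.

Garnier-Brun, Bouchaud and Benzaquen~\cite{gbb} addressed the question for interacting agents whose choices follow a Boltzmann-Gibbs measure. Their central result expresses the Slutsky matrix of each agent through consumption covariances and budget derivatives, with no price derivative left. They obtain it by formally differentiating the Dirac distributions that enforce the budgets.

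Related identities are known elsewhere. Up to a change of vocabulary, the single-agent formula is the expression of Gouri\'eroux, Laurent and Scaillet~\cite{gls} for the Hessian of Value at Risk. The usual method in that literature is to solve the constraint for one coordinate and differentiate its conditional distribution, see e.g.~\cite{gankhuu}. When the budget only holds on average, the choice law is an exponential family and a covariance formula follows quickly~\cite{bhandari}, but this is a different model with a different formula. Finally, econometricians have long differentiated regressions by differentiating their orthogonality conditions. The device appears in the work of Newey~\cite{newey}, and Hahn and Ridder~\cite{hahn} applied it to a conditioning variable that moves with the parameter. Their Lemma~1 is the closest precedent we know for our method.

In this paper, we show that this device yields the full many-agent formula of~\cite{gbb} in three equations. Our contribution is to recognize the formula as the price derivative of an orthogonality condition. The proof relies on none of the results just cited, and uses only Fubini's theorem, differentiation under the integral sign and one integration by parts.

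Section~\ref{sec:choice} sets up the model. Section~\ref{sec:bounded} states the formula, explains why it holds and draws its consequences; the complete proof is in Appendix~\ref{app:proof}. In Section~\ref{sec:discussion} we compare this proof with the original one and examine the hypotheses, before concluding in Section~\ref{sec:conclusion}.

\section{Consumer choice theory}
\label{sec:choice}

We work in the model of~\cite{gbb}. There are $M$ goods with prices $p_i>0$, and $N$ agents with budgets $w^\alpha>0$. Agent $\alpha$ picks a basket $\bx^\alpha\in\mathbb{R}_+^M$, and thereby spends
\begin{equation}
    W^\alpha := \bp\cdot\bx^\alpha .
\end{equation}
We write $\bx$, $\bw$ and $\bW$ for the collections of all baskets, budgets and expenditures. Preferences and interactions are encoded in a Borel function $U(\bx)$, the aggregate utility. Together with the intensity of choice $0\leq\beta<\infty$, it defines on $\mathbb{R}_+^{MN}$ the measure
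\begin{equation}
    \dd\nu := \e^{\beta U(\bx)}\,\dd\bx ,
\end{equation}
which depends on neither prices nor budgets and may have infinite mass. Choices are drawn from $\nu$ conditioned on $\bW=\bw$. The average of an observable $O(\bx)$ is thus given by
\begin{equation}
    Z_N\av{O} := \int\dd\nu\; O\,\prod_{\alpha=1}^N\delta(W^\alpha-w^\alpha),
    \label{eq:average}
\end{equation}
where the partition function $Z_N(\bp,\bw)$ is fixed by $\av{1}=1$.

The right-hand side has its usual meaning: one makes the linear change of variables $x_M^\alpha\to W^\alpha$, with Jacobian $p_M^{-N}$, and integrates over the other quantities at fixed $\bW=\bw$. Integrating over $\bw$ as well restores the full integral, so that by Fubini's theorem
\begin{equation}
    \int\dd\nu\; O = \int\dd\bw\; Z_N\av{O}
    \label{eq:fubini}
\end{equation}
whenever $O$ is non-negative or integrable.

From now on we use the shorthands $\partial_\gamma:=\partial/\partial w^\gamma$ and
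\begin{equation}
    C_{ij}^{\alpha\gamma} := \av{x_i^\alpha x_j^\gamma}_c
    = \big\langle (x_i^\alpha-\av{x_i^\alpha})\,x_j^\gamma\big\rangle .
    \label{eq:cov}
\end{equation}
The Slutsky matrix of agent $\alpha$ is that of the agent's mean demand,
\begin{equation}
    S_{ij}^\alpha := \partial_{p_j}\av{x_i^\alpha}
    + \av{x_j^\alpha}\,\partial_\alpha\av{x_i^\alpha}.
    \label{eq:slutsky}
\end{equation}

Since these averages are to be differentiated, we spell out the regularity that is implicit in~\cite{gbb}. \textit{Throughout, $(\bp,\bw)$ ranges over an open set $\Omega$ on which $0<Z_N<\infty$, and on which $Z_N$, the means and the covariances are continuously differentiable.} For all the explicit utilities of~\cite{gbb}, one may take for $\Omega$ the set of all positive prices and budgets (see Appendix~\ref{app:regularity}).

\section{Bounded Rationality}
\label{sec:bounded}

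\subsection{The Fluctuation-Response Relation}

The result to be proved is Eq.~(13) of~\cite{gbb}. \textit{At every point of $\Omega$, for every agent $\alpha$ and all goods $i,j$,}
\begin{equation}
\begin{aligned}
    S_{ij}^\alpha = -\sum_\gamma\Big[&\Gamma_\gamma C_{ij}^{\alpha\gamma}
    + \partial_\gamma C_{ij}^{\alpha\gamma}\\
    &+ (1-\delta_{\alpha\gamma})\av{x_j^\gamma}\,\partial_\gamma\av{x_i^\alpha}\Big],
\end{aligned}
\label{eq:main}
\end{equation}
\textit{where $\Gamma_\gamma:=\partial_\gamma\log Z_N$.} With the second line moved to the left, the same equation reads
\begin{equation}
\begin{aligned}
    &\partial_{p_j}\av{x_i^\alpha}
    + \sum_\gamma\av{x_j^\gamma}\,\partial_\gamma\av{x_i^\alpha}\\
    &\qquad\qquad = -\frac{1}{Z_N}\sum_\gamma
    \partial_\gamma\big(Z_N C_{ij}^{\alpha\gamma}\big).
\end{aligned}
\label{eq:compact}
\end{equation}
The left-hand side is the response of agent $\alpha$ to a price increase for which \textit{every} agent is compensated. The right-hand side is, up to the factor $-1/Z_N$, a divergence in the space of budgets.

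\subsection{Mean Demand as a Regression}

Both features have a common origin. Let $m(\bp,\bw):=\av{x_i^\alpha}$. Evaluated at the actual expenditures, $m(\bp,\bW)$ is the regression of $x_i^\alpha$ on $\bW$ under $\nu$. The residual $x_i^\alpha-m(\bp,\bW)$ is therefore orthogonal to any test function $\phi(\bW)$, \textit{whatever the prices}.

Now raise $p_j$ while holding all baskets fixed. The measure $\nu$ does not move, and each $W^\gamma$ grows at rate $x_j^\gamma$. The change in the residual gives the left-hand side of Eq.~\eqref{eq:compact}, with the compensation terms supplied by the chain rule. The change in $\phi$ multiplies the residual by $x_j^\gamma$, and gives the covariances on the right. Since orthogonality is preserved, the two changes balance. Appendix~\ref{app:proof} writes this out.

\subsection{Non-interacting Agents}

Suppose that $U=\sum_\alpha u^\alpha(\bx^\alpha)$, which includes the case of a single agent. The average~\eqref{eq:average} then factorizes, so that $C_{ij}^{\alpha\gamma}$ and $\partial_\gamma\av{x_i^\alpha}$ vanish for $\gamma\neq\alpha$. What remains of Eq.~\eqref{eq:main} is
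\begin{equation}
    S_{ij}^\alpha = -\Gamma_\alpha C_{ij}^{\alpha\alpha}
    - \partial_\alpha C_{ij}^{\alpha\alpha}.
\end{equation}
This is Eq.~(7) of~\cite{gbb}. As $C_{ij}^{\alpha\alpha}=C_{ji}^{\alpha\alpha}$, it gives their conclusion that isolated agents have symmetric Slutsky matrices at every $\beta$.

\subsection{Aggregate Slutsky Matrices}

Let overlines denote averages over agents, and let a change in the mean budget be shared according to $\partial/\partial\overline{w}=\sum_\gamma\kappa^\gamma\partial_\gamma$. The Slutsky matrix of aggregate consumption is
\begin{equation}
    \mathcal{S}_{ij} := \partial_{p_j}\av{\overline{x}_i}
    + \av{\overline{x}_j}\sum_\gamma\kappa^\gamma\partial_\gamma\av{\overline{x}_i}.
\end{equation}
Its first term is found by averaging Eq.~\eqref{eq:compact} over $\alpha$, whence
\begin{equation}
\begin{aligned}
    \mathcal{S}_{ij} = -\frac1N\sum_{\alpha,\gamma}\Big[&\Gamma_\gamma C_{ij}^{\alpha\gamma}
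    + \partial_\gamma C_{ij}^{\alpha\gamma}\\
    &+ \big(\av{x_j^\gamma}-\kappa^\gamma\av{\overline{x}_j}\big)\,
    \partial_\gamma\av{x_i^\alpha}\Big],
\end{aligned}
\end{equation}
which is Eq.~(18) of~\cite{gbb}.

\section{Discussion}
\label{sec:discussion}

\subsection{Residuals vs.\ Partition Functions}

The derivation in Appendix~A\,2 of~\cite{gbb} is not long, so we should say precisely what has been gained. It treats $\av{x_i^\alpha}$ as a ratio of two constrained integrals and has four steps:
\begin{enumerate}
    \item[(i)] the quotient rule is applied in $p_j$, producing two integrals;
    \item[(ii)] the price derivative of a product of $N$ Dirac distributions is traded for a sum of budget derivatives;
    \item[(iii)] the quotient rule is applied in the budgets, to each of the two integrals;
    \item[(iv)] the derivatives of first and second moments are regrouped into derivatives of covariances, and one of the leftover terms is cancelled against the income term.
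\end{enumerate}

Our integration by parts is the counterpart of step (ii). The other three steps disappear. There is no quotient rule, because an integral that equals zero needs no normalization; in particular $\partial_{p_j}Z_N$ is never computed. There is no regrouping, because the residual is centred from the start. The argument is also a proof as it stands: it differentiates an ordinary integral against a fixed measure, so that one need not justify derivatives of $\delta$ or follow the moving edges of the budget sets.

\subsection{Regularity and Boundary Terms}

The proof never differentiates $U$, and uses neither concavity nor monotonicity. Nor does it require $\e^{\beta U}$ to vanish when the consumption of some good does.

This distinguishes Eq.~\eqref{eq:main} from two auxiliary relations, Eqs.~(14) and (15) of~\cite{gbb}, which eliminate budget derivatives when $U$ is known. With $g:=\partial U/\partial x_\ell^\gamma$ for some good $\ell$, they can be written as
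\begin{equation}
    \Gamma_\gamma = \frac{\beta}{p_\ell}\av{g},\qquad
    \partial_\gamma C_{ij}^{\alpha\gamma}
    = \frac{\beta}{p_\ell}\av{x_i^\alpha\,x_j^\gamma\,g}_c ,
    \label{eq:aux}
\end{equation}
where the last bracket is the mean of the product of the three centred variables. Residuals give these relations too (see Appendix~\ref{app:aux}), provided that $\e^{\beta U}\to0$ as $x_\ell^\gamma\to0$. Some such condition is needed. For $\beta=0$ and $M\geq2$ one has $Z_N\propto\prod_\gamma(w^\gamma)^{M-1}$, so that $\Gamma_\gamma=(M-1)/w^\gamma\neq0$. The first of Eqs.~\eqref{eq:aux} then fails, while Eq.~\eqref{eq:main} still holds.

\section{Conclusion}
\label{sec:conclusion}

We have proved the fluctuation-response formula of~\cite{gbb} for arbitrary $N$, $M$, $U$ and finite $\beta$, wherever the quantities it involves are continuously differentiable. The formula says that a regression residual remains orthogonal to the functions of its regressors when prices change. The large-$\beta$ expansions and the herding transition also studied in~\cite{gbb} are separate matters, which we have not revisited.

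Nothing in the argument is specific to $x_i^\alpha$. It may be replaced in Eq.~\eqref{eq:compact} by any continuous observable $O(\bx)$ whose mean and covariances with the $x_j^\gamma$ are continuously differentiable. One thus obtains similar restrictions on the higher moments of consumption, which could provide further empirical tests of the model.

\clearpage
\onecolumngrid
\appendix

\section{Proof of the Fluctuation-Response Relation}
\label{app:proof}

Fix $\alpha,i,j$ and write $m(\bp,\bw)=\av{x_i^\alpha}$. Given $(\bp^0,\bw^0)\in\Omega$, choose a closed ball $B$ centred at $\bw^0$ such that $\{\bp\}\times B\subset\Omega$ for all $\bp$ near $\bp^0$. Let $\phi$ be any smooth function supported in the interior of $B$. Since $\av{x_i^\alpha-m}=0$ at each budget, Eq.~\eqref{eq:fubini} gives, for all $\bp$ near $\bp^0$,
\begin{equation}
    \int\dd\nu\;\big[x_i^\alpha-m(\bp,\bW)\big]\,\phi(\bW)=0 .
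    \label{eq:orth}
\end{equation}
Differentiate with respect to $p_j$ at $\bp^0$, using $\partial_{p_j}W^\gamma=x_j^\gamma$:
\begin{equation}
    \int\dd\nu\;\Big[\partial_{p_j}m+\sum_\gamma x_j^\gamma\,\partial_\gamma m\Big]\phi
    = \sum_\gamma\int\dd\nu\;(x_i^\alpha-m)\,x_j^\gamma\;\partial_\gamma\phi .
    \label{eq:diff}
\end{equation}
Here $m$, $\phi$ and their partial derivatives are evaluated at $\bW$, so they are constants inside $\av{\cdot}$. By Eqs.~\eqref{eq:fubini} and \eqref{eq:cov}, the last equation therefore reads
\begin{equation}
    \int\dd\bw\;Z_N\Big[\partial_{p_j}m+\sum_\gamma\av{x_j^\gamma}\,\partial_\gamma m\Big]\phi
    = \sum_\gamma\int\dd\bw\;Z_N C_{ij}^{\alpha\gamma}\,\partial_\gamma\phi
    = -\int\dd\bw\,\sum_\gamma\partial_\gamma\big(Z_N C_{ij}^{\alpha\gamma}\big)\,\phi ,
    \label{eq:parts}
\end{equation}
where the second equality is an integration by parts. As $\phi$ is arbitrary, the continuous functions that multiply it at the two ends agree at $\bw^0$. This is Eq.~\eqref{eq:compact}, that is, Eq.~\eqref{eq:main}.

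It remains to justify differentiating under the integral in Eq.~\eqref{eq:orth}, whose integrand is taken to be zero wherever $\phi(\bW)=0$. Prices being positive, the baskets that contribute are uniformly bounded for $\bp$ near $\bp^0$. For $\bp$ close enough to $\bp^0$ they thus all lie in the compact set $K=\{\bx\geq0:(\bp^0\cdot\bx^\gamma)_\gamma\in B\}$, and $\nu(K)=\int_B\dd\bw\,Z_N(\bp^0,\bw)<\infty$. The $p_j$-derivative of the integrand is continuous in $(\bp,\bx)$, hence uniformly bounded on $K$, and dominated convergence applies. This completes the proof.

\section{Complements}

The proof above uses neither of the two following calculations. The first shows that its hypothesis holds in concrete models, and the second recovers the auxiliary relations~\eqref{eq:aux}.

\subsection{Regularity of the Averages}
\label{app:regularity}

Suppose that $U$ is continuously differentiable on the open orthant, and that $\e^{\beta U}$ and all the $x_\ell^\gamma\,\partial\e^{\beta U}/\partial x_\ell^\gamma$ are bounded on its bounded subsets. In terms of the budget shares $s_i^\alpha=p_ix_i^\alpha/w^\alpha$, Eq.~\eqref{eq:average} becomes
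\begin{equation}
    Z_N\av{O} = \bigg(\prod_\alpha\frac{(w^\alpha)^{M-1}}{p_1\cdots p_M}\bigg)
    \int_{\Delta^N}\dd\mathbf{s}\;\big(O\,\e^{\beta U}\big)\Big|_{x_i^\alpha=w^\alpha s_i^\alpha/p_i},
\end{equation}
where $\Delta$ is the unit simplex, parametrized by the first $M-1$ shares. On the integrand, $w^\gamma\partial_\gamma$ acts as $\sum_\ell x_\ell^\gamma\,\partial/\partial x_\ell^\gamma$, and $p_\ell\partial_{p_\ell}$ acts as $-\sum_\gamma x_\ell^\gamma\,\partial/\partial x_\ell^\gamma$. For polynomial $O$ these derivatives are bounded, locally uniformly in $(\bp,\bw)$, so $Z_N\av{O}$ is continuously differentiable by dominated convergence. Since also $0<Z_N<\infty$, we may take for $\Omega$ the set of all positive prices and budgets.

The two bounds are trivial for $\beta=0$, so let $\beta>0$. They hold if, on bounded sets, $U$ is bounded above and each $x_\ell^\gamma\,\partial U/\partial x_\ell^\gamma$ is bounded. This covers every $U$ that is continuously differentiable on the closed orthant. It also covers the utilities $\sum a_i^\alpha\log x_i^\alpha+\sum J_i^{\alpha\gamma}(x_i^\alpha)^\rho(x_i^\gamma)^\rho$ of~\cite{gbb}, with $a_i^\alpha\geq0$ and $\rho>0$. For their herding model, with $a_i>0$ and $c,k\geq0$, we have
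\begin{equation}
    U=\sum_{\alpha,i}a_i\big[1+c(\overline{x}_i)^k\big]\log x_i^\alpha,
    \qquad
    x_\ell^\gamma\frac{\partial U}{\partial x_\ell^\gamma}
    = a_\ell\big[1+c(\overline{x}_\ell)^k\big]
    + k c\,a_\ell(\overline{x}_\ell)^k\,\frac{x_\ell^\gamma}{N\overline{x}_\ell}\sum_\alpha\log x_\ell^\alpha .
\end{equation}
On a bounded set, $(\overline{x}_i)^k\log x_i^\alpha$ is bounded above, so $\e^{\beta U}$ is at most a constant times $\prod_{\alpha,i}(x_i^\alpha)^{\beta a_i}$. Because $x_\ell^\gamma\leq N\overline{x}_\ell$, the second expression is at most a constant times $1+\sum_\alpha|\log x_\ell^\alpha|$ in absolute value. Both bounds follow, since $t^{\beta a_\ell}|\log t|\to0$ as $t\to0$.

\subsection{Eliminating Budget Derivatives}
\label{app:aux}

Suppose that $U$ is continuously differentiable on the open orthant, that $g=\partial U/\partial x_\ell^\gamma$ is $\nu$-integrable on bounded sets, and that $\e^{\beta U}\to0$ as $x_\ell^\gamma\to0$ with the other quantities fixed and positive. Let $r_i^\alpha:=x_i^\alpha-\av{x_i^\alpha}|_{\bw=\bW}$ denote the residuals, and let $F$ be either $1$ or $r_i^\alpha r_j^\gamma$. The derivative of a residual with respect to $x_\ell^\gamma$ depends on $\bx$ only through $\bW$, and residuals have zero mean. Hence $\av{\partial F/\partial x_\ell^\gamma}=0$ in both cases.

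With $\phi$ as in Appendix~\ref{app:proof}, the function $F\phi(\bW)\e^{\beta U}$ vanishes at both ends of the range of $x_\ell^\gamma$. Using Eq.~\eqref{eq:fubini}, we get
\begin{equation}
    0=\int\dd\bx\;\frac{\partial}{\partial x_\ell^\gamma}\Big[F\,\phi(\bW)\,\e^{\beta U}\Big]
    =\int\dd\bw\;Z_N\Big[\beta\av{Fg}\,\phi+p_\ell\av{F}\,\partial_\gamma\phi\Big].
\end{equation}
An integration by parts then gives $\Gamma_\gamma\av{F}+\partial_\gamma\av{F}=\beta\av{Fg}/p_\ell$ for almost every budget, and at every budget where $\av{Fg}$ is continuous. Taking $F=1$ yields the first of Eqs.~\eqref{eq:aux}. Taking $F=r_i^\alpha r_j^\gamma$, whose mean is $C_{ij}^{\alpha\gamma}$, then yields $\partial_\gamma C_{ij}^{\alpha\gamma}=\beta\av{r_i^\alpha r_j^\gamma(g-\av{g})}/p_\ell$, which is the second.

\end{document}
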